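\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P^2}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

\begin{document}
\title{Generalized complex connected sums of negative Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

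\begin{abstract}
Cavalcanti, Klaasse and Witte constructed stable generalized complex structures on connected sums of copies of $S^2\times S^2$, $\CP$, $\CPb$ and $S^1\times S^3$, under a parity condition and provided the Euler characteristic is non-negative. We show that such a sum with $b_2^+\geq1$ and $b_2^-\geq2$ is generalized complex if and only if it is almost complex, whatever its Euler characteristic. The new structures are not stable: their anticanonical section vanishes to high order along a surface of high genus. Stable ones would contradict a conjecture of Gompf. We also exhibit closed almost complex four-manifolds which admit no generalized complex structure at all.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A generalized complex structure \cite{Hit,Gua} on a four-manifold can be symplectic on a dense open set and complex along a curve. This curve, the \emph{complex locus}, is the zero set of the anticanonical section. The structure is \emph{stable} if that section vanishes transversely, normal self-crossings being allowed. Every generalized complex manifold is almost complex, and the converse has been tested above all on the families
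\[
X_{n,\ell}=\#n(S^2\times S^2)\#\ell(S^1\times S^3),\qquad
\hat X_{n,m,\ell}=\#n\CP\#m\CPb\#\ell(S^1\times S^3).
\]
An almost complex structure forces $1-b_1+b_2^+=1-\ell+n$ to be even \cite[Theorem 1.4.13]{GS}. Under this condition, stable structures have been found
\begin{enumerate}
\item on $\hat X_{n,m,0}$, by Cavalcanti and Gualtieri \cite{CG09};
\item on $X_{n,0}$, $X_{n,1}$ and $\hat X_{n,m,1}$, by Torres \cite{Tor12};
\item on all members of both families with Euler characteristic $\chi\geq0$, by Cavalcanti, Klaasse and Witte \cite[Theorem 7.5]{CKW}; see also \cite{CKW2}.
\end{enumerate}
For fixed $n$ and $m$ this leaves out all but finitely many $\ell$. The authors of \cite{CKW} suspected that the condition $\chi\geq0$ was an artefact of their method, and Torres \cite{Tor25} asked whether any type-changing stable four-manifold has $\chi<0$. Recently Cavalcanti and Wensink \cite{CW} found almost complex four-manifolds which have neither a stable structure nor one of constant type. They left open whether those manifolds carry other generalized complex structures, and observed that every known compact generalized complex four-manifold admits a structure of one of these two kinds.

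We go beyond these two kinds, and find that the condition on $\chi$ disappears.

\begin{namedtheorem}[Theorem \ref{th:main}]
Let $\ell\geq0$ be arbitrary, and let $M$ be one of the manifolds
\begin{enumerate}
\item $X_{n,\ell}$, with $n\geq2$;
\item $\hat X_{n,m,\ell}$, with $n\geq1$ and $m\geq2$.
\end{enumerate}
Then $M$ admits a generalized complex structure if and only if it admits an almost complex structure, that is, if and only if $1-b_1+b_2^+$ is even.
\end{namedtheorem}

The negative Euler characteristic is carried by one component of the complex locus, a surface of high genus along which the symplectic form has a pole of high order. We produce this pole from McDuff's symplectic manifold with disconnected contact boundary \cite{McD91}. The pole has a residue, and the residue makes certain null-homologous tori in a ruled surface symplectic. Surgery on those tori turns the ruled surface into a connected sum.

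One should not expect to keep stability. Gompf's conjecture, which is open (see \cite{JP}), says that a closed symplectic four-manifold with $\chi<0$ is a blow-up of a ruled surface. We show in Proposition~\ref{prop:gompf} that a stable structure on any member of the two families with $\chi<0$ would disprove it.

It is then natural to ask whether, once all generalized complex structures are allowed, being almost complex is the only obstruction in dimension four. It is not.

\begin{namedtheorem}[Theorem \ref{th:none}]
Let $F_1,\dots,F_k$ be fake projective planes, with $k$ odd. Then $\overline{F}_1\#\cdots\#\overline{F}_k\#(S^1\times S^3)$ admits an almost complex structure, but no generalized complex structure, for either orientation and any three-form $H$.
\end{namedtheorem}

To our knowledge these are the first closed almost complex manifolds shown to admit no generalized complex structure. They have the rational cohomology of $\hat X_{0,k,1}$, which is generalized complex.

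Our results fall short of a full classification within the two families. The almost complex members with $\chi<0$ and either $b_2^+=0$ or $b_2^-\leq1$ remain undecided, and we do not answer Torres's question on stable structures.

\vskip6pt\noindent
{\bf Organisation of the paper.}
Section~\ref{sec:poles} constructs the poles of higher order. Section~\ref{sec:labels} describes the stable pieces which we glue in and the effect they have on the topology. Section~\ref{sec:examples} assembles these and proves Theorem~\ref{th:main}. Section~\ref{sec:obstructions} deals with obstructions and proves Proposition~\ref{prop:gompf} and Theorem~\ref{th:none}.

\section{Poles of higher order}\label{sec:poles}
In this section we treat generalized complex structures as singular symplectic forms, and we build a model whose complex locus is a surface of genus at least two.

\subsection{Generalized complex structures}
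We follow the conventions of \cite{CKW}. In particular, a generalized complex structure includes a closed three-form $H$, and is described by a line bundle of pure spinors. The anticanonical section takes a spinor to its degree-zero part. Where it is nonzero the line is spanned by $e^{B+i\omega}$, with $\omega$ symplectic and $H=-dB$. We call $\omega$ the {\bf symplectic form} of the structure. Unless stated otherwise, structures on oriented manifolds induce the given orientation.

Let $\Omega$ be a meromorphic two-form without zeros on a complex surface, and choose locally a holomorphic function $f$ such that $f\Omega$ is holomorphic and nowhere zero. The spinors $fe^\Omega=f+f\Omega$ define the generalized complex structure of the holomorphic Poisson bivector $\Omega^{-1}$. Its complex locus is the polar set of $\Omega$ and its symplectic form is $\im\Omega$.

We use two elementary facts repeatedly.
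\begin{itemize}
\item[(P)] \emph{Patching.} Let $Z\subset M$ be closed and let $\omega$ be symplectic on $M\setminus Z$. If a neighbourhood of $Z$ has a generalized complex structure with symplectic form $\omega$ off $Z$, then so does $M$. Indeed, it suffices to cut off $B$ away from $Z$.
\item[(I)] \emph{Interpolation.} Let $\omega_0$ be symplectic on $Y\times[0,1]$, with $Y$ closed. Given two cohomologous closed forms sufficiently $C^\infty$-close to $\omega_0$, there is a symplectic form equal to the first near $Y\times\{0\}$ and to the second near $Y\times\{1\}$. Indeed, their difference has a small primitive, which we cut off.
\end{itemize}

\subsection{The model}
Let $C$ be a closed oriented surface of genus $h\geq2$ with area form $\sigma$. Let $L\to C$ be a Hermitian line bundle of degree $-j<0$, where $j$ divides $2h-2$, and put $q=(2h-2)/j$. Denote by $r$ the norm and by $Y$ the unit circle bundle, so that $L\setminus C=(0,\infty)\times Y$.

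\begin{lemma}\label{lem:pole}
There is a connection form $\eta$ on $Y$, with $d\eta=c\sigma$ for a constant $c>0$, which has the following property. For every closed two-form $\nu$ on $Y$ and all sufficiently large $R$, the disc bundle $\{r<2\}$ has a generalized complex structure such that:
\begin{itemize}
\item its complex locus is $C$, where the anticanonical section vanishes to order $q+1$;
\item its symplectic form on $\{r\geq\frac12\}$ is $R\,d(r\eta)+\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
By Moser's theorem, $C$ has a hyperbolic metric whose area form $\sigma_0$ is a constant multiple of $\sigma$. Identify $L^{-q}$ with the canonical bundle $K_C$, which has the same degree. Let $\eta$ be the connection on $L$ which induces the Levi-Civita connection on $K_C$. It makes $L$ holomorphic. Pulling back the tautological one-form of $K_C$ by the map $\xi\mapsto\xi^{-q}$ gives a meromorphic one-form $\lambda$ on $L$, equal to $z^{-q}dw$ in suitable fibre and base coordinates $z$ and $w$. We have $\lambda=r^{-q}(\psi_1+i\psi_2)$, where the horizontal forms $\psi_1,\psi_2$ on $Y$ satisfy the structure equations
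\[
\psi_1\wedge\psi_2=\sigma_0,\qquad d\psi_2=-q\,\eta\wedge\psi_1,\qquad d\eta=\sigma_0/q .
\]
For functions $u(r)$ and $v(r)$ consider, as in \cite{McD91}, the form $\omega_0=d(u\eta+v\psi_2)$. Since $\eta\wedge d\psi_2=\psi_2\wedge d\eta=0$, we get
\[
\omega_0^2=\big(u^2/q-qv^2\big)'\,dr\wedge\eta\wedge\sigma_0 .
\]
Choose $u$ with $u=0$ for $r\leq\frac18$, $u'>0$ for $r>\frac18$ and $u=r$ for $r\geq\frac12$. Choose $v$ non-increasing, with $v=r^{-q}$ for $r\leq\frac14$ and $v=0$ for $r\geq\frac12$. Then $\omega_0$ is symplectic. It equals $\im d\lambda$ for $r\leq\frac18$ and $d(r\eta)$ for $r\geq\frac12$.

It remains to incorporate $\nu$. A holomorphic one-form $\phi$ on $C$ defines a meromorphic two-form on $L$,
\begin{equation}\label{eq:residue}
\Xi=\frac{dz}{z}\wedge\phi=(d\log r+i\eta)\wedge\phi,\qquad \im\Xi=d\log r\wedge\im\phi+\eta\wedge\re\phi .
\end{equation}
As $j\neq0$, the Gysin sequence shows that every class in $H^2(Y;\rr)$ has the form $[\eta\wedge\re\phi]$. Choose $\phi$ with $[\im\Xi]=[\nu]$, and a closed form $\nu'$ on $L\setminus C$ equal to $\im\Xi$ for $r\leq\frac1{16}$ and to $\nu$ for $r\geq\frac18$. For large $R$, the form $R\omega_0+\nu'$ is symplectic on the compact set $\{\frac1{16}\leq r\leq2\}$. On $\{r\leq\frac1{16}\}$ it is the imaginary part of $R\,d\lambda+\Xi$. For large $R$ this meromorphic form has no zeros there, and it has a pole of order $q+1$ along $C$. Now apply (P).
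\end{proof}

\section{Labelled surfaces}\label{sec:labels}
The stable parts of our manifolds are flat torus bundles in which circles are collapsed over the boundary of the base. They are special cases of the boundary fibrations of \cite{CKW2}, and their topology is that of the torus manifolds of Orlik and Raymond \cite{OR}.

\subsection{Stable structures}
\begin{definition}
A {\bf labelled surface} is a compact oriented surface with corners $\Pi$, together with a local system $\Lambda$ of oriented lattices of rank two and the following data. Each edge of $\Pi$ (possibly a circle) is either {\bf free}, or is {\bf labelled} by a locally constant primitive element of $\Lambda$, given up to sign. Two labels which meet at a corner must form a basis.

The labelling is {\bf coherent} if a sign can be chosen along each labelled edge so that $\det(v,w)=1$ whenever $w$ follows $v$ at a corner. Here $\partial\Pi$ is traversed with $\Pi$ on the right.
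\end{definition}

Let $\T(\Pi)$ be obtained from the flat torus bundle $\Lambda_\rr/2\pi\Lambda$ by collapsing, over each labelled edge, the circles in the direction of the label. It is a smooth four-manifold with boundary over the free edges, and its projection to $\Pi$ is modelled on $(z_1,z_2)\mapsto(|z_1|^2,|z_2|^2)$. We orient it as base times fibre. The form $\omega_T=d\theta_1\wedge d\theta_2$, written in the angles of any positive basis of $\Lambda$, is well defined and closed over the interior of $\Pi$.

\begin{lemma}\label{lem:stable}
If $\Pi$ is coherent, then $\T(\Pi)$ has a stable generalized complex structure whose complex locus lies over the labelled edges. Its symplectic form is $\omega_\Pi+\omega_T$, with $\omega_\Pi$ a positive area form on the complement of those edges.
\end{lemma}
\begin{proof}
At a corner where $w$ follows $v$, take coordinates $z_k=r_ke^{i\theta_k}$ with $v=\partial_{\theta_1}$ and $w=\partial_{\theta_2}$. By our convention, $\Pi$ is oriented there by $-dr_1\wedge dr_2$. Choose a positive log-symplectic form $\omega_\Pi$, with poles along the labelled edges, which equals $-d\log r_1\wedge d\log r_2$ near each such corner. Then $\omega_\Pi+\omega_T$ is an elliptic symplectic form with zero elliptic residue, and near the corner it equals $\im(-i\,d\log z_1\wedge d\log z_2)$. The signed labels co-orient the divisor compatibly with these complex coordinates. By \cite[Lemma 4.13 and Theorem 4.15]{CKW}, a form with these properties is the symplectic form of a stable structure.
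\end{proof}

\subsection{Connected sums}
We recall two standard facts \cite{OR}.
\begin{itemize}
\item Suppose an embedded arc in $\Pi$ joins two labelled edges whose labels form a basis along it. Its preimage is a three-sphere. Cutting $\T(\Pi)$ along this sphere and capping off with balls amounts to cutting $\Pi$ along the arc and turning both copies of the arc into corners. A separating arc thus gives a connected sum decomposition, and a non-separating one splits off $S^1\times S^3$.
\item If $u,v,w$ are consecutive labels with $\det(u,v)=\det(v,w)=1$, then $u+w=-ev$, where $e$ is the self-intersection of the sphere over the middle edge.
\end{itemize}

\begin{definition}
A {\bf chain} of {\bf charge} $j$ and {\bf sign} $\epsilon=\pm1$ is a sequence $\mathbf v=(v_0,\dots,v_p)$ in $\zz^2$, $p\geq1$, with $\det(v_i,v_{i+1})=1$, $v_0=(1,0)$ and $v_p=\epsilon(1,j)$. We write $N(\mathbf v)$ for the closed manifold of the polygon with constant lattice and clockwise labels
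\[
(0,1),\ v_0,\ \dots,\ v_p,\ (0,1),\ (1,0).
\]
\end{definition}

\begin{lemma}\label{lem:chains}
For $n\geq1$ and $m\geq2$ we have $\hat X_{n,m,0}\cong N(\mathbf v)$ for a chain of charge $1$. For $n\geq2$ we have $X_{n,0}\cong N(\mathbf v)$ for a chain of charge $2$. In both cases the chain can be taken to have sign $(-1)^{n-1}$, and $p\geq2$ if $n$ is even.
\end{lemma}
\begin{proof}
The chain $(1,0),(1,1)$ has sign $+1$ and gives the toric blow-up of $S^2\times S^2$, which is $\hat X_{1,2,0}$. The chain $(1,0),(0,1),(-1,-2)$ has sign $-1$. An arc from the edge $v_0$ to the edge following $v_2$ cuts its polygon into those of $S^2\times S^2$ and of the second Hirzebruch surface. So this chain gives $X_{2,0}$.

Now replace two consecutive terms $v,w$ of a chain by one of
\[
v,\ v+w,\ w;\qquad\quad v,\ w-v,\ -w;\qquad\quad v,\ w,\ -v,\ -w,
\]
and in the last two cases negate all later terms. The result is a longer chain of the same charge. By the two facts above, the manifold changes by a connected sum with $\CPb$, $\CP$ and $S^2\times S^2$ respectively. The first move keeps the sign and the other two reverse it. The lemma follows by induction.
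\end{proof}

\section{Examples}\label{sec:examples}
Throughout this section $\mathbf v$ is a chain from Lemma~\ref{lem:chains}, of charge $j\in\{1,2\}$, and $g\geq2$ is an integer. We put $\ell=2g$ if $n$ is odd and $\ell=2g+1$ if $n$ is even. We first describe $N(\mathbf v)\#\ell(S^1\times S^3)$ as a modified ruled surface, and then use that description to write down the structure.

\subsection{The manifold}
Let $\Sigma$ be a closed oriented surface of genus $g$. Choose disjoint annuli $A_i=S^1\times[-1,1]$, $i=1,\dots,g$, such that the closure $\Sigma_0$ of their complement is connected and planar. Let $(x,y)$ be coordinates on $A_i$, with $x\in\rr/2\pi\zz$, and choose an area form $\sigma$ equal to $dx\wedge dy$ near each $A_i$.

On $S^2$ use cylindrical coordinates $(t,\theta)$, $t\in[-1,1]$, and let $\tau(t,\theta)=(-t,-\theta)$. Let $S\to\Sigma$ be the flat $S^2$-bundle which is a product over $\Sigma_0$ and over each $A_i$, glued as follows. We use $\tau$ along the circle $\{y=1\}$ of $A_1$ and the circle $\{y=-1\}$ of $A_2$, and the identity along all other circles. We orient $S$ by $\sigma\wedge dt\wedge d\theta$.

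A form is called {\bf twisted} if, like $dt$ and $d\theta$, it changes sign under the transitions $\tau$. There is a closed twisted one-form $\alpha_0$ on $\Sigma$ which equals $dx$ on each $A_i$. Indeed, the periods so prescribed on $\partial\Sigma_0$ add up to zero: $A_1$ and $A_2$ contribute $\pm4\pi$ with opposite signs, and every other annulus contributes $0$.

We have $A_i\times S^2=\T(\square)$, where $\square=[-1,1]^2$ has coordinates $(y,t)$ and the lattice has basis $\partial_x=(1,0)$, $\partial_\theta=(0,1)$. The top and bottom edges are labelled $(0,1)$ and the sides are free. Let $\rho=\sqrt{y^2+t^2}$ and $\Delta=\{\rho\leq\frac12\}$. We modify $\square$ to a labelled surface $\square_i$ as follows.
\begin{itemize}
\item For $i\geq2$, make a round hole around the origin inside $\Delta$, and label its boundary $(1,0)$. This is the logarithmic transform of \cite{CG07}.
\item For $i=1$, make a hole around the origin inside $\Delta$ whose boundary has $p$ corners, all in $\{y<0\}$. Cut along the segment $\{y=0,\ t<0\}$, and reglue the side $y<0$ to the side $y>0$ by
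\begin{equation}\label{eq:shear}
(x,\theta)\mapsto(x,\theta-jx).
\end{equation}
This map fixes $(0,1)$ and takes $(1,j)$ to $(1,0)$. Starting at the top of the hole and going counterclockwise, label its edges $v_0,\dots,v_p$. The last edge crosses the cut and continues as the first.
\item If $n$ is even, change $\square_1$ once more. Truncate the corners $(v_0,v_1)$ and $(v_1,v_2)$ and glue the two new sides together, so that the edge $v_1$ closes up to a circle. Identify the lattices by $v_0\mapsto-v_2$, $v_1\mapsto v_1$. This gluing respects the orientations of the surface and of the lattice.
\end{itemize}
Let $\Pi_i\subset\square_i$ be the part bounded by the circle $\partial\Delta$, regarded as a free edge. Each $\Pi_i$ is coherent. For $i\geq2$ this is clear, and for $i=1$ and $n$ odd it holds because $v_p=(1,j)$. For $n$ even, use the signed label $v_1$ on the new circle and $v_0,-v_2,\dots,-v_p=(1,j)$ on the other one.

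Let $M$ be obtained from $S$ by replacing each $A_i\times S^2$ by $\T(\square_i)$, which has the same boundary. Put $P_i=\T(\Pi_i)\subset M$, and let $C\subset M$ be the surface $\{t=\pm1\}$.

\begin{lemma}\label{lem:topology}
The manifold $M$ is diffeomorphic to $N(\mathbf v)\#\ell(S^1\times S^3)$. The surface $C$ is connected, has genus $2g-1$, and satisfies $C^2=-j$.
\end{lemma}
\begin{proof}
If $n$ is even, cutting along the glued sides undoes the last step and splits off one $S^1\times S^3$. Next cut each $\square_i$ along the two arcs of $\{y=0\}$. Each arc joins the labels $(1,0)$ and $(0,1)$. So we are cutting along $2g$ three-spheres, and their complement is connected. We must identify the manifold obtained by capping them off.

Each square has fallen into two halves. Apart from the left half of $\square_1$, every half is a rectangle with one free edge and labels $(0,1),(1,0),(0,1)$. It gives a copy of $D^2\times S^2$, attached to $\Sigma_0\times S^2$ by the identity or by $\tau$. Since $\Sigma_0$ is planar, these $2g-1$ pieces and $\Sigma_0\times S^2$ make up a single $D^2\times S^2$, which is again the manifold of such a rectangle. Joining this rectangle to the left half of $\square_1$ gives the polygon of $N(\mathbf v)$.

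The surface $C$ is the double cover of $\Sigma$ defined by the holonomy of $S$. So it is connected of genus $2g-1$, and we orient it by $\sigma$. Its normal bundle is a flat one, reglued by \eqref{eq:shear} along the circle $\{y=0,\ t=-1\}$. There $\theta$ is the positive normal angle. The section $\theta=0$ on $\{y\leq0\}$ becomes $\theta=-jx$ on the other side. Extending it over $\{0\leq y\leq1\}$ to the section $\theta=0$ at $y=1$ creates zeros of total index $-j$. Hence $C^2=-j$.
\end{proof}

\subsection{The structure}
\begin{proposition}\label{prop:structure}
The manifold $M$ admits a generalized complex structure. It is stable away from $C$, and its anticanonical section vanishes along $C$ to order $1+(4g-4)/j$.
\end{proposition}
\begin{proof}
We construct a closed form with the right behaviour near $C$ and the $P_i$, and then make it nondegenerate by Thurston's argument \cite{Thu}.

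Remove the interiors of the $P_i$ from $M$, and replace $C$ by its normal circle bundle $Y$. The resulting compact manifold $W$ is fibred by the $\theta$-circles, because \eqref{eq:shear} is a bundle automorphism. The base $Q$ is the interval bundle over $\Sigma$ with fibre coordinate $t$, minus the interiors of the solid tori $S^1\times\Delta$. Since $\tau$ reverses $t$, the three-manifold $Q$ is connected and \emph{non-orientable}.

Near $C$ we use the local trivialisations in which $C=\{t=-1\}$, and put $s=t+1$. This identifies a collar of $Y$ with $[0,\delta)\times Y$. As $j$ divides $4g-4$, Lemma~\ref{lem:pole} gives a connection $\eta$ on $Y$ with $d\eta=c\sigma$. Pull it back to the collar and extend it to a twisted connection form on $W\to Q$.

Let $\kappa(\rho)$ be a smooth non-decreasing function which vanishes exactly for $\rho\leq\frac12$ and equals $1$ for $\rho\geq\frac34$. Define closed forms $\alpha$ and $\beta_0$ on $Q$, the first twisted and the second not, by
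\begin{align*}
\alpha&=dt+\alpha_0, & \beta_0&=\sigma &&\text{over }\Sigma_0,\\
\alpha&=d(\kappa t)+dx, & \beta_0&=dx\wedge d(\kappa y) &&\text{over }A_i .
\end{align*}
The form $\beta_0$ extends smoothly by zero over the $P_i$. Moreover
\begin{equation}\label{eq:positive}
\beta_0\wedge\alpha\wedge\eta=\kappa(\kappa+\rho\kappa')\,\sigma\wedge dt\wedge\eta,
\end{equation}
where $\kappa=1$ over $\Sigma_0$. This is positive on $W\setminus\bigcup\partial P_i$.

We now look for a closed form $\omega_1=\alpha\wedge\eta+\beta$ on $W$, with $\beta$ a two-form on $Q$. Closedness means $d\beta=\alpha\wedge d\eta$. We prescribe $\omega_1$ near $\partial W$.
\begin{itemize}
\item Near $Y$ we take $\omega_1=d(s\eta)+\alpha_0\wedge\eta=\alpha\wedge\eta+s\,d\eta$.
\item Near $\partial P_i$ we take $\omega_1=\omega_{\Pi_i}+\omega_T+d(\kappa t\,\eta)$, where $\omega_{\Pi_i}$ is the form of Lemma~\ref{lem:stable}, extended slightly beyond $\partial\Delta$. Here $\omega_T=dx\wedge d\theta$. So $\omega_1$ is invariant under $\partial_\theta$ and $\iota_{\partial_\theta}\omega_1=-\alpha$, which means that it has the required shape.
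\end{itemize}
Both forms are closed. Extend $\beta$ arbitrarily over $Q$. Then $\alpha\wedge d\eta-d\beta$ is an ordinary three-form with compact support in the interior of $Q$. A connected non-orientable three-manifold has $H^3_c=0$ over $\rr$. We can therefore correct $\beta$ away from $\partial Q$ so that $\omega_1$ is closed.

Put $\omega=\omega_1+K\beta_0$ with $K>0$. Then
\[
\omega^2=\omega_1^2+2K\,\beta_0\wedge\alpha\wedge\eta .
\]
The first term is positive along $\partial P_i$, where $\omega_1=\omega_{\Pi_i}+\omega_T$, and hence on a neighbourhood of $\partial P_i$. By \eqref{eq:positive} and compactness, $\omega$ is symplectic on $W$ for all large $K$. Over each $P_i$ it extends smoothly as the symplectic form of the stable structure of Lemma~\ref{lem:stable}.

Finally, put $R=K/c$ and $r=1+s/R$. Near $Y$ we have
\[
\omega=d\big((R+s)\eta\big)+\alpha_0\wedge\eta=R\,d(r\eta)+\nu,\qquad \nu=\alpha_0\wedge\eta,
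\]
and $\nu$ is a closed form on $Y$ which does not depend on $K$. For large $K$ we may therefore attach the disc bundle $\{r\leq1\}$ of Lemma~\ref{lem:pole} to $W$ along $Y$. Together with the $P_i$ this gives back $M$, and (P) finishes the proof.
\end{proof}

\subsection{The two families}
\begin{theorem}\label{th:main}
Let $\ell\geq0$, and let $M$ be $X_{n,\ell}$ with $n\geq2$, or $\hat X_{n,m,\ell}$ with $n\geq1$ and $m\geq2$. The following are equivalent:
\begin{enumerate}
\item $M$ admits a generalized complex structure;
\item $M$ admits an almost complex structure;
\item $1-b_1+b_2^+$ is even.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are standard \cite{Gua,GS}. Assume (3), so that $n$ and $\ell$ have opposite parity. If $\chi(M)\geq0$, then $M$ has a stable structure by \cite[Theorem 7.5]{CKW}. Otherwise $2\ell>2+b_2\geq5$. The case $\ell=3$ would force $b_2=3$ and $n=1$, which parity excludes. So $\ell\geq4$. Hence $\ell=2g$ for $n$ odd and $\ell=2g+1$ for $n$ even, with $g\geq2$. Now apply Lemmas~\ref{lem:chains} and~\ref{lem:topology} and Proposition~\ref{prop:structure}.
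\end{proof}

\begin{remark}
In these examples $\chi(M\setminus C)$ equals $b_2-2$ or $b_2-4$, according as $n$ is odd or even, and it is never negative. The restrictions on $b_2^\pm$ are built into the construction. The ruling contributes an indefinite lattice of rank two, and making $C^2$ negative costs a further negative direction.
\end{remark}

\section{Obstructions}\label{sec:obstructions}
In this section we show how to pass from certain generalized complex structures to stable ones, and from stable ones to closed symplectic manifolds. Seiberg--Witten theory then gives Theorem~\ref{th:none}.

Let $M^4$ be closed and connected. The parity of the type of a generalized complex structure on $M$ is constant, and if it is odd then the type is $1$ everywhere. If it is even, Bailey's local classification \cite{Bai} shows that the anticanonical section either vanishes identically, so that $M$ is a complex surface, or has nowhere dense zero set $Z$. In the last case we use the following result.

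\begin{theorem}[Bailey, Cavalcanti and van der Leer Dur\'an {\cite[Theorem 1]{BCL}}]\label{th:nbhd}
On a neighbourhood of the compact complex locus $Z$, the structure is gauge equivalent to a holomorphic Poisson structure.
\end{theorem}

So near $Z$ the structure is given by a meromorphic two-form $\Omega$ without zeros, whose polar set is the compact curve $Z$.

\subsection{Simplifying the complex locus}
For a node and $\mu=1$, the next lemma is the local step in the smoothing theorem of \cite{CKW}. Our proof adapts theirs.

\begin{lemma}\label{lem:smooth}
Suppose that near a point $\Omega=uf^{-\mu}dz_1\wedge dz_2$, where $u$ is nowhere zero, $\mu\geq1$, and $f=z_1z_2$ or $f=z_2^2-z_1^3$. Then the structure can be changed inside a small ball around that point so that the complex locus is smooth in the ball.
\end{lemma}
\begin{proof}
The curve $\{f=0\}$ meets a thin spherical shell $A$ in one or two annuli. Near each of them we have holomorphic coordinates $(f,w)$, where $w$ is $z_1$, $z_2$ or $z_2/z_1$, and a torus $T$ on which $|f|$ and $|w|$ are constant. For small $\varepsilon\neq0$ put
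\[
\Omega_\varepsilon=\big(u+c_\varepsilon(f-\varepsilon)^{\mu-1}\big)(f-\varepsilon)^{-\mu}\,dz_1\wedge dz_2 .
\]
We can choose constants $c_\varepsilon\to0$ such that $\int_T\Omega_\varepsilon=\int_T\Omega$ for each $T$. For the cusp, $T$ bounds in the complement of the curve, and $c_\varepsilon=0$ works. For the node, the two tori are homologous in that complement up to sign, and $\int_T(f-\varepsilon)^{-1}dz_1\wedge dz_2=\pm4\pi^2$.

Near an annulus write $\Omega=Uf^{-\mu}df\wedge dw$. After translating $f$ by $\varepsilon$, the form $\Omega_\varepsilon$ becomes $U_\varepsilon f^{-\mu}df\wedge dw$, with $U_\varepsilon\to U$. By the choice of $c_\varepsilon$, the Laurent series of $(U_\varepsilon-U)f^{-\mu}$ has no term $f^{-1}w^{-1}$. Integrating term by term, we find that the difference of the two forms is $d\gamma_\varepsilon$, where $f^\mu\gamma_\varepsilon$ is holomorphic and tends to $0$. Moser's vector field for the segment joining the two forms is therefore holomorphic and small. Its flow, combined with the translation, gives biholomorphisms $\Phi_\varepsilon\to\mathrm{id}$ with $\Phi_\varepsilon^*\Omega_\varepsilon=\Omega$. They are defined on a fixed neighbourhood of the annuli in a slightly thinner shell, which we again call $A$. Shrinking once more, extend $\Phi_\varepsilon$ to diffeomorphisms of the ball which tend to the identity.

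On $A$, the form $\Phi_\varepsilon^*\Omega_\varepsilon-\Omega$ vanishes on a fixed neighbourhood of the curve. It is thus smooth and closed, and it tends to $0$. As $H^2(A)=0$, it equals $d\xi_\varepsilon$ with $\xi_\varepsilon\to0$. Let $\kappa$ be a function equal to $1$ near the inner boundary of $A$ and to $0$ near the outer one. The spinor
\[
(f^\mu+f^\mu\Omega)\wedge e^{d(\kappa\xi_\varepsilon)}
\]
is smooth, pure and integrable, and it is nondegenerate for small $\varepsilon$. It joins the original structure to that of $\Phi_\varepsilon^*\Omega_\varepsilon$, whose polar curve is smooth.
\end{proof}

Now let $C$ be a connected component of $Z$ which is a smooth torus, along which $\Omega$ has a pole of order $\mu$. Identify a neighbourhood of $C$ with part of the normal bundle $L$, by a tubular neighbourhood whose derivative along $C$ is complex linear. Let $\delta_\varepsilon$ be multiplication by $\varepsilon$ on $L$. Taylor expansion in local holomorphic coordinates gives
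\begin{equation}\label{eq:scaling}
\varepsilon^{\mu-1}\delta_\varepsilon^*\Omega\longrightarrow\Omega_0\qquad(\varepsilon\to0)
\end{equation}
in $C^\infty$ on compact subsets of $L\setminus C$. Here $\Omega_0$ is the leading term of $\Omega$, a meromorphic form on $L$ without zeros.

\begin{lemma}\label{lem:split}
If $\mu\geq2$, the structure can be changed near $C$ so that it is stable there, with smooth complex locus.
\end{lemma}
\begin{proof}
Let $dw$ be a nonzero holomorphic one-form on $C$. The leading term trivialises $L^{\mu-1}$. So there are local fibre coordinates $z$, unique up to $(\mu-1)$-th roots of unity, in which $\Omega_0=z^{-\mu}dz\wedge dw$. For small $a,\zeta\in\cc$ and $b\in\rr$, with $\zeta\neq0$, consider on $\{|z|\leq2\}$ the globally defined forms
\[
\Omega'=\frac{1+az^{\mu-1}}{z^{\mu-1}-\zeta}\,\frac{dz}{z}\wedge dw,\qquad \omega'=\im\Omega'+b\,i\,dw\wedge d\bar w .
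\]
The form $\Omega'$ has no zeros, and has simple poles along disjoint smooth tori. Since $\Omega'\wedge dw\wedge d\bar w=0$, the spinor $z(z^{\mu-1}-\zeta)\,e^{\Omega'-b\,dw\wedge d\bar w}$ is smooth and nondegenerate. It defines a stable structure with symplectic form $\omega'$.

The shell $\{1\leq|z|\leq2\}$ is homotopy equivalent to $T^3$. On it $\omega'$ is close to $\im\Omega_0$, and has the cohomology class of $\im(a\,z^{-1}dz\wedge dw)+b\,i\,dw\wedge d\bar w$. These classes exhaust $H^2$. By \eqref{eq:scaling}, for small $\varepsilon$ we can choose small $a$ and $b$ so that $\omega'$ is cohomologous to $\varepsilon^{\mu-1}\delta_\varepsilon^*\im\Omega$. Apply (I), multiply by $\varepsilon^{1-\mu}$, and apply (P).
\end{proof}

\subsection{Symplectic caps}
The idea of capping off a stable four-manifold symplectically is due to Cavalcanti and Gualtieri \cite{CG18}, and it is used to obstruct stable structures in \cite{CW}. We prove the version that we need. Recall that the components of a smooth stable complex locus are tori.

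\begin{lemma}\label{lem:cap}
Let $M^4$ be closed and stable, with smooth complex locus $D=\bigsqcup D_i$. The complement $W$ of an open tubular neighbourhood of $D$ has a symplectic form with the following property. The $i$-th boundary component is a flat torus bundle over the circle with holonomy $\left(\begin{smallmatrix}1&0\\ \pm D_i^2&1\end{smallmatrix}\right)$, and on it the form restricts to a nonzero constant multiple of $\omega_T$.
\end{lemma}
\begin{proof}
Here $\mu=1$, so $\Omega_0$ has the form \eqref{eq:residue} with $\phi\neq0$. We take for $\eta$ the Chern connection of a metric whose curvature is translation invariant. The forms
\begin{equation}\label{eq:linear}
d\log r\wedge\im\phi+\eta\wedge a+b,
\end{equation}
with $a$ and $b$ translation-invariant forms on $D_i$ of degrees one and two, are closed. They represent all classes on the shell $\{1\leq r\leq2\}$, and if $D_i^2\neq0$ we may take $b=0$.

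Choose $\varepsilon$ small in \eqref{eq:scaling}, and let $W$ be the complement of the sets $\{r<\varepsilon\}$. Perturb the symplectic form on $W$ slightly so that its class is rational. By (I) we may assume that near the boundary it has the form \eqref{eq:linear}, with $a$ close to $\re\phi$. If $D_i^2=0$, we get a nonzero constant rational two-form on $T^3$. In suitable integral coordinates this is a multiple of $d\theta_1\wedge d\theta_2$. If $D_i^2\neq0$, there are integral coordinates $(x,y)$ on $D_i$ with $a$ a multiple of $dx$. The kernel of $\eta\wedge dx$ is then a flat connection on the torus bundle given by $y$. Its holonomy is $(x,\theta)\mapsto(x,\theta\pm D_i^2x+\mathrm{const})$, and translating $x$ removes the constant.
\end{proof}

The germ of a symplectic form along a hypersurface is determined by its restriction. So we may glue to $W$ any flat $SL_2(\zz)$ torus bundle over a compact oriented surface with matching boundary. Its symplectic form is a multiple of $\omega_T$ plus an area form on the base.

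\begin{proposition}\label{prop:gompf}
If some $X_{n,\ell}$ or $\hat X_{n,m,\ell}$ with $\chi<0$ admits a stable generalized complex structure, then Gompf's conjecture is false.
\end{proposition}
\begin{proof}
Call the manifold $M$. By \cite[Theorem 5.12]{CKW} we may assume that the complex locus is smooth. If it is empty, $M$ itself is a counterexample, since its fundamental group is free and non-abelian.

Otherwise take twelve copies of $W$. The abelianisation of $SL_2(\zz)$ is $\zz/12$. So for each $i$ there is a flat torus bundle over a connected oriented surface which fills in the twelve copies of the $i$-th boundary component. This gives a closed symplectic manifold with Euler characteristic $12\chi(M)<0$, containing a symplectic torus of square zero. A blown-up ruled surface with $\chi<0$ has a base of genus at least two. In it, a torus has degree zero over the base, so a torus of square zero represents a multiple of the fibre. The adjunction formula shows that such a torus cannot be symplectic.
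\end{proof}

\subsection{Manifolds without generalized complex structures}
A fake projective plane is a compact complex surface, other than $\CP$, with the Betti numbers of $\CP$. Such surfaces exist \cite{Mum} and are quotients of the complex ball \cite{Yau}. In particular they are negatively curved, and their fundamental groups are infinite and residually finite.

\begin{theorem}\label{th:none}
Let $F_1,\dots,F_k$ be fake projective planes, with $k$ odd, and let $M=\overline F_1\#\cdots\#\overline F_k\#(S^1\times S^3)$. Then $M$ admits an almost complex structure, but no generalized complex structure for either orientation.
\end{theorem}
\begin{proof}
We have $\chi(M)=k$ and $\sign(M)=-k$, so $2\chi+3\sign=-k$. Modulo torsion, $H^2(M;\zz)$ has an orthogonal basis $e_1,\dots,e_k$ with $e_i^2=-1$, in which the canonical class $K_i$ of $F_i$ is $3e_i$. The class $\sum(K_i-2e_i)$ lifts $w_2$ and has square $-k$. So $M$ is almost complex, by Wu's criterion \cite[Theorem 1.4.15]{GS}. For the opposite orientation $1-b_1+b_2^+=k$ is odd, so that orientation carries no almost complex structure.

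Let $\widetilde M$ be the cover of $M$ induced by a finite quotient of $\pi_1(F_1)$ of order $d\geq3$. It is a connected sum of negatively curved manifolds and $d$ copies of $S^1\times S^3$. Hence $b_1(\widetilde M)\geq3$, and $\chi+\sign=0$ gives $b_2^+(\widetilde M)\geq2$. A closed negatively curved manifold is aspherical, and the abelian subgroups of its fundamental group are cyclic. Collapsing onto each summand, we obtain:
\begin{itemize}
\item[$(*)$] every map from a sphere or a torus to $M$ or $\widetilde M$ is zero on $H_2(\,\cdot\,;\mathbb Q)$.
\end{itemize}
Suppose that $M$ has a generalized complex structure. There are three cases.

\emph{Type one.} Here $M$ has a transversely holomorphic foliation by symplectic surfaces \cite{Gua}. By Bott's vanishing argument, the Euler class of its normal bundle has square zero: in a Bott connection the curvature is divisible by $dz$, for $z$ a transverse holomorphic coordinate. As $M$ is definite, this class is torsion. So $\chi(M)=0$, a contradiction.

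\emph{Type two.} Here $\widetilde M$ is a complex surface with $c_1^2=-dk<0$, and it is minimal by $(*)$. By the Enriques--Kodaira classification \cite{BHPV} it is ruled or of class VII. The first option contradicts $(*)$, and the second contradicts $b_1\geq3$.

\emph{Generically symplectic.} Let $\omega$ be the symplectic form and $Z$ the complex locus, and apply Theorem~\ref{th:nbhd}. Let $\omega_h$ be a Hermitian form near $Z$, and let $\kappa$ be a cut-off function equal to $1$ near $Z$. Since $\omega_h\wedge\im\Omega=0$, the form $\kappa\omega_h+(1-\kappa)\omega$ is nondegenerate on $M$. So the complex structure near $Z$ extends to an almost complex structure on $M$. Its first Chern class is characteristic and has square $-k$, so $c_1=\sum\pm e_i$ modulo torsion.

Let $C$ be an irreducible component of $Z$, dual to $\sum d_ie_i$. Its arithmetic genus satisfies
\[
2p_a(C)-2=C^2-c_1\cdot C=-\sum(d_i^2\pm d_i)\leq0 .
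\]
The normalisation of $C$ is thus a sphere or a torus. By $(*)$ all $d_i$ vanish, and then $p_a(C)=1$. It follows that the components of $Z$ are pairwise disjoint. Each is a smooth torus, or a rational curve with one ordinary node or cusp.

Lemma~\ref{lem:smooth} gives a new structure with smooth complex locus. The preceding argument applies to it too, so its complex locus consists of disjoint tori. By Lemma~\ref{lem:split} we may then assume that the structure is stable with smooth complex locus. Lift it to $\widetilde M$, and call its complex locus $D=\bigsqcup D_i$. By $(*)$, each $D_i$ is rationally null-homologous, and in particular $D_i^2=0$.

Use Lemma~\ref{lem:cap} and fill in each boundary component with $T^2\times D^2$. We get a closed symplectic manifold $X$, with disjoint symplectic tori $T_i$ of square zero, such that $X\setminus\bigcup T_i\cong\widetilde M\setminus D$. By additivity, $X$ has the same Euler characteristic and signature as $\widetilde M$, so $K_X^2=-dk<0$. All of $H_2(\widetilde M;\mathbb Q)$ comes from $\widetilde M\setminus D$, so $b_2^+(X)\geq2$.

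By Taubes \cite{Tau}, a closed symplectic four-manifold with $b_2^+\geq2$ and $K^2<0$ contains a symplectic sphere $E$ of square $-1$. The classes $K_X$ and $K_X-2E$ are Seiberg--Witten basic classes, by Taubes's theorem and the blow-up formula. By the adjunction inequality, basic classes vanish on the tori $T_i$ (see \cite[Section 2.4]{GS}). Hence $E\cdot T_i=0$ for all $i$.

Choose a compatible almost complex structure $J$ on $X$ for which the $T_i$ are holomorphic. The class of $E$ is represented by a finite union of $J$-holomorphic spheres, with multiplicities \cite{McD90}. None of them maps into a torus, so by positivity of intersections they all miss the $T_i$. They therefore define a spherical class of square $-1$ in $\widetilde M$. This contradicts $(*)$.
\end{proof}

\begin{remark}
The proof excludes curves of high genus in $Z$ because $c_1^2$ is as close to zero as the lattice allows. This fails for $\hat X_{0,m,\ell}$ with $\ell\geq3$. There the adjunction formula permits poles like those of Lemma~\ref{lem:pole}, and we do not know whether they occur.
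\end{remark}

\end{document}
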